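\documentclass[10pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{IntroA}{Theorem \ref{main}}
\newtheorem*{IntroB}{Theorem \ref{simultaneous}}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\del}{\partial}
\newcommand{\delb}{{\bar \partial}}
\newcommand{\mub}{{\bar \mu}}
\newcommand{\ost}{\omega_{\mathrm{st}}}

\title{Hodge diamonds of non-integrable almost K\"ahler manifolds}
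\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cirici and Wilson showed that the dimensions $\ell^{p,q}$ of the spaces of harmonic $(p,q)$-forms on a compact almost K\"ahler manifold satisfy the Hodge symmetries and the hard Lefschetz inequalities. This paper proves the converse. In every dimension $2m\geq 6$, an array of non-negative integers comes from a compact connected non-integrable almost K\"ahler manifold if and only if it satisfies these relations, with $\ell^{0,0}=1$ and $\ell^{m,0}=0$. Moreover, any finitely many such arrays with the same numbers $\ell^{p,0}$ are realized by different metrics on a single almost complex manifold. The main tool is a method for prescribing harmonic forms exactly on a ball, by moving a K\"ahler form within its class.
\end{abstract}

\maketitle

\section{Introduction}

Hodge theory attaches to every compact K\"ahler manifold a diamond of integers, whose symmetry and monotonicity are among the first consequences of the K\"ahler identities. Cirici and Wilson showed in \cite{CW} that these features survive when the almost complex structure is not integrable. In this paper we turn their necessary conditions into a characterization, by determining all the diamonds of non-integrable almost K\"ahler manifolds.

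Let $M$ be a compact connected almost K\"ahler manifold of dimension $2m$, and write $d=\mub+\delb+\del+\mu$ for the decomposition of its differential by bidegree. Denote by $\Hh_d^{p,q}$ the space of harmonic forms of type $(p,q)$. The \textit{diamond} of $M$ is the array of numbers
\[\ell^{p,q}:=\dim\Hh_d^{p,q},\qquad 0\leq p,q\leq m.\]
Theorems 4.1 and 5.1 of \cite{CW} identify $\Hh_d^{p,q}$ with the space of $(p,q)$-forms that are harmonic for both $\delb$ and $\mu$, and establish Hodge, Serre and hard Lefschetz dualities for these spaces. It follows that
\begin{equation}\label{package}
\ell^{0,0}=1,\qquad \ell^{p,q}=\ell^{q,p}=\ell^{m-p,m-q},\qquad \ell^{p-1,q-1}\leq\ell^{p,q}\ \text{ for } p+q\leq m.
\end{equation}
Following \cite{Schreieder}, we call an array of non-negative integers satisfying \eqref{package} a \textit{formal diamond}. One more restriction is known: if the structure is not integrable, then $\ell^{m,0}=0$. This is due to Draghici, Li and Zhang \cite{DLZ} for $m=2$, and to Holt, Piovani and Tomassini \cite{HPT} in general. Our main result is that there are no others.

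\begin{IntroA}
Let $m\geq 3$. An array $(\ell^{p,q})$ is the diamond of a compact connected non-integrable almost K\"ahler manifold of dimension $2m$ if and only if it is a formal diamond with $\ell^{m,0}=0$.
\end{IntroA}

Thus every inequality, congruence or polynomial relation among the numbers $\ell^{p,q}$ that holds for all these manifolds is a formal consequence of \eqref{package} and $\ell^{m,0}=0$. In dimension four there is exactly one further condition (Proposition \ref{dimfour}). As an illustration, some almost K\"ahler $6$-manifold has diamond
\[
\xymatrix@C=.1pc@R=.1pc{
&&&1\\
&&5&&5\\
&1&&1&&1\\
0&&7&&7&&0\\
&1&&1&&1\\
&&5&&5\\
&&&1
}
\]
No K\"ahler manifold does, because a non-zero holomorphic $1$-form $\eta$ gives a class $[i\eta\wedge\bar\eta]$ independent of the K\"ahler class.

For K\"ahler manifolds, the question of which formal diamonds occur is known as the \textit{construction problem}; see Simpson's survey \cite{Simpson}. The closest earlier results belong to this setting. Kotschick and Schreieder found all linear relations among Hodge numbers \cite{KS}, and Paulsen and Schreieder solved the problem modulo any integer \cite{PS}. Schreieder \cite{Schreieder} realized formal diamonds outside the middle row, provided that the primitive diagonal entries are large enough and that most of the outer entries vanish. He also showed that the K\"ahler problem has additional constraints. For instance, a projective threefold with $h^{1,1}=1$ and $h^{2,0}>0$ satisfies $h^{1,0}=0$ and $h^{2,0}<h^{3,0}$. In Theorem \ref{main} the middle row, the diagonal and the outer entries are all prescribed at once. The only diamonds left undecided for general almost K\"ahler manifolds are those with $\ell^{m,0}>0$. These force integrability, so they belong to the classical problem, about which we prove nothing.

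Our second result describes how the diamond can vary with the metric when the almost complex structure is fixed. In dimension four it does not vary, by \cite[Corollary 5.9]{CW}, which uses work of Holt and Zhang \cite{HZ}. Holt, Piovani and Tomassini showed that the numbers $\ell^{p,0}$ never vary, and asked about the remaining ones \cite[Question 1.2]{HPT}. We show that these can vary independently and arbitrarily, subject only to \eqref{package}.

\begin{IntroB}
Let $m\geq 3$. A finite non-empty set of formal diamonds is realized by almost K\"ahler metrics on a single compact connected non-integrable almost complex $2m$-manifold if and only if its members have the same numbers $\ell^{p,0}$, with $\ell^{m,0}=0$. The symplectic forms may be chosen to be cohomologous.
\end{IntroB}

Our examples are obtained from projective manifolds, by perturbing the complex structure inside a ball on which the metric is flat. A harmonic form survives the perturbation only if it satisfies a certain pointwise linear condition throughout the ball. So we need a K\"ahler metric for which a prescribed number of harmonic forms satisfy this condition exactly, and all the others violate it.

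For holomorphic forms, which do not depend on the metric, we arrange this with a foliation on a finite quotient of a product of curves. Group actions on products of curves are also the starting point of \cite{Schreieder}. In the other bidegrees we use the K\"ahler potential to make any number of harmonic forms coincide on a ball with chosen sums of exponentials (Theorem \ref{control}). The linearized problem is underdetermined, and we solve it using a parametrization by differential operators, in the spirit of Gromov \cite[2.3.8]{Gromov}, together with the Ehrenpreis--Malgrange theory of systems with constant coefficients. The non-linear problem is then solved by a Newton iteration on shrinking balls, of the kind introduced by Kolmogorov and Moser \cite{Moser}. The first-order variation of harmonic forms with the K\"ahler form was studied earlier, for other purposes, by Huybrechts \cite{Huy}.

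Section \ref{SecPrelim} contains general facts on primitive forms, and Section \ref{SecFlat} studies such forms on $\CC^m$. In Section \ref{SecControl} we prescribe harmonic forms on a ball and remove the unwanted ones. The projective manifolds are built in Section \ref{SecFoliation}. Section \ref{SecReal} gives the proofs of Theorems \ref{main} and \ref{simultaneous}, and ends with the four-dimensional case.

\section{Primitive forms on almost K\"ahler manifolds}\label{SecPrelim}

All manifolds are connected. Let $(M,J,\omega)$ be an almost K\"ahler manifold of dimension $2m$, with Lefschetz operator $L=\omega\wedge\cdot\,$ and adjoint $\Lambda$. Whenever a bidegree $(p,q)$ with $p+q\leq m$ is under discussion, we write
\[n:=m-p-q+1.\]
A $(p,q)$-form $\alpha$ is \textit{primitive} if $\Lambda\alpha=0$, or equivalently $L^n\alpha=0$. In that case $\star\alpha$ is a constant multiple of $L^{n-1}\alpha$ (see \cite{Weil}), so closed primitive forms are harmonic. For $M$ compact, let $\cP^{p,q}=\cP^{p,q}(J,\omega)$ be the space of closed primitive $(p,q)$-forms. The Lefschetz decomposition \cite[Corollary 5.4]{CW} gives
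\begin{equation}\label{primnumbers}
\dim\cP^{p,q}=\ell^{p,q}-\ell^{p-1,q-1}\quad\text{ for }p+q\leq m,
\end{equation}
where numbers with a negative index are zero. Hence the diamond is determined by the dimensions of the spaces $\cP^{p,q}$ with $p\geq q$. We call a bidegree \textit{interior} if $p,q\geq1$ and $p+q\leq m$.

We will use the unique continuation theorem of \cite{AKS}: a closed and coclosed form that vanishes on a non-empty open set vanishes identically.

\begin{lem}[\cite{HPT}]\label{necessary}
On a compact almost K\"ahler manifold, the numbers $\ell^{p,0}$ depend only on $J$. If $J$ is not integrable, then $\ell^{m,0}=0$.
\end{lem}

\begin{proof}
All $(p,0)$-forms are primitive, so $\Hh_d^{p,0}$ is the space of closed $(p,0)$-forms. On the open set where $\mub\neq0$, the operator $\mub$ is pointwise injective on $(m,0)$-forms. So a closed $(m,0)$-form vanishes there, and unique continuation applies.
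\end{proof}

The rest of this section concerns K\"ahler manifolds. If $(X,\omega)$ is compact K\"ahler, we write $H_\omega c$ for the harmonic representative of a class $c$. If $c$ is a primitive class of type $(p,q)$, then $H_\omega c\in\cP^{p,q}$. It will be important that the constant in the next lemma does not depend on $(X,\omega)$.

\begin{lem}\label{universal}
Let $\alpha$ be a closed $(p,q)$-form on a compact K\"ahler manifold $(X,\omega)$, whose class is primitive. Then, for a constant $C$ depending only on $m$,
\[\|\alpha-H_\omega[\alpha]\|_{L^2}\leq C\,\|\omega^n\wedge\alpha\|_{L^2}.\]
\end{lem}

\begin{proof}
Write the exact form $\gamma=\alpha-H_\omega[\alpha]$ as $\gamma_0+\gamma_1$, with $\gamma_0$ primitive and $\gamma_1$ in the image of $L$. By Stokes' theorem,
\[0=\int_X\gamma\wedge\bar\gamma\wedge\omega^{n-1}=\int_X\gamma_0\wedge\bar\gamma_0\wedge\omega^{n-1}+\int_X\gamma_1\wedge\bar\gamma_1\wedge\omega^{n-1}.\]
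The pointwise Hodge--Riemann relations give $\|\gamma_0\|\leq C\|\gamma_1\|$. Since $L^n$ is injective on the image of $L$ in this degree, we also have $|\gamma_1|\leq C|L^n\gamma_1|=C|L^n\alpha|$ at every point.
\end{proof}

On any K\"ahler manifold, put
\[\square:=\Delta_\del=\Delta_\delb\qquad\text{and}\qquad \Pi:=\del\delb\del^*\delb^*.\]
The operator $\Pi$ is real and formally self-adjoint. It preserves bidegrees, commutes with $\square$, and takes values in exact forms. It describes the variation of harmonic forms with the K\"ahler potential, in the following sense.

\begin{lem}\label{identity}
For any primitive $(p,q)$-form $w$ on a K\"ahler manifold,
\[\omega^n\wedge\Pi w+n\,\omega^{n-1}\wedge i\del\delb\square w=0.\]
In particular:
\begin{enumerate}
\item If $\square w=0$, then $\Pi w$ is closed and primitive.
\item Let $\alpha$ be a closed primitive $(p,q)$-form and $\phi$ a function such that $\square w-\phi\alpha$ is closed. Then the terms of order zero and one in $(\phi,w)$ of
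$(\omega+i\del\delb\phi)^n\wedge(\alpha+\Pi w)$
vanish.
\end{enumerate}
\end{lem}

\begin{proof}
The K\"ahler identities give $[L^n,\del^*]=inL^{n-1}\delb$ and $[L^n,\delb^*]=-inL^{n-1}\del$. Since $L^nw=0$,
\[L^n\del^*\delb^*w=-in\,\del^*\del L^{n-1}w+in\,\delb L^{n-1}\delb^*w.\]
Now apply $\del\delb$, and use $\del\delb\del^*\del=\del\delb\square$. For (2), note that $\del\delb\square w=\del\delb\phi\wedge\alpha$.
\end{proof}

\section{Primitive forms on flat space}\label{SecFlat}

From now until Subsection \ref{SubFour} we assume $m\geq3$. In this section all bidegrees are interior. We work on $\CC^m$ with
\[\ost=i\sum_j dz_j\wedge d\bar z_j,\qquad \square=-\sum_j\frac{\del^2}{\del z_j\del\bar z_j},\]
and call a function or form \textit{harmonic} if it is killed by $\square$. We write $B_r$ for the open ball $\{|z|<r\}$, and $P^{p,q}$ for the space of constant primitive $(p,q)$-forms.

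A \textit{frequency} is a function $\zeta=\zeta'+\zeta''$, where $\zeta'=\sum\zeta'_jz_j$ and $\zeta''=\sum\zeta''_j\bar z_j$ have arbitrary complex coefficients. The \textit{symbol} of an operator $A$ with constant coefficients is defined by $A(e^\zeta a)=e^\zeta A(\zeta)a$, for constant $a$. The frequencies with $\square(\zeta)=-\sum\zeta_j'\zeta_j''=0$ form an irreducible quadric $\cN$. For $\zeta\in\cN$, put
\[E_\zeta^{p,q}:=\{a\in P^{p,q}\;:\;d\zeta'\wedge a=d\zeta''\wedge a=0\}.\]
By Lemma \ref{identity}, $\Pi(\zeta)$ maps $P^{p,q}$ into $E^{p,q}_\zeta$. Note that $\Pi(\zeta)$ is homogeneous of degree two in each of $\zeta'$ and $\zeta''$, and that $\Pi(\zeta)^*=\Pi(\bar\zeta)$, where $\bar\zeta$ is the conjugate function.

\begin{lem}\label{potential}
Every closed primitive $(p,q)$-form $e$ is locally of the form $\Pi h$, with $h$ primitive and harmonic. If $e$ has polynomial coefficients, then so may $h$.
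\end{lem}

\begin{proof}
We work on a ball about the origin. By the local $\del\delb$-lemma, $e=\del\delb u$. The form $L^nu$ is $\del\delb$-closed, and both entries of its bidegree $(m-q,m-p)$ are positive. So locally $L^nu=\del a+\delb b$. Let $\rho$ be a cut-off function equal to $1$ near $0$. The pointwise Lefschetz decomposition gives
\[L^n(\rho u)-\del(\rho a)-\delb(\rho b)=L^{n-1}(g+Lu'),\]
where $g$ is primitive of type $(p,q)$, and $g$ and $u'$ have compact support and vanish near $0$. The form $\tilde e=\del\delb(\rho u-u')$ has compact support, equals $e$ near $0$, and satisfies $L^n\tilde e=L^{n-1}\del\delb g$.

Let $h$ be the Newtonian potential solving $\square h=ig/n$. It is primitive, and harmonic near $0$. By Lemma \ref{identity} the closed form $\tilde e-\Pi h$ is primitive, hence harmonic on $\CC^m$. It tends to zero at infinity, so it vanishes. For the last statement, take homogeneous components of the Taylor series of $h$.
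\end{proof}

If $b$ is a form with polynomial coefficients, let $b(\zeta)$ be the constant form obtained by substituting $\zeta''_j$ for $z_j$ and $\zeta'_j$ for $\bar z_j$ in the coefficients.

\begin{lem}\label{fischer}
Let $b_0\in P^{p,q}$, and let $b_1$ be a primitive $(p,q)$-form whose coefficients are linear in $z,\bar z$.
\begin{enumerate}
\item If $\Pi(\zeta)b_0=0$ for all $\zeta\in\cN$, then $b_0=0$.
\item Let $\kappa=\lambda z_j$ or $\kappa=\lambda\bar z_j$, with $\lambda>0$. If $e^\kappa(b_0+b_1)$ is closed and $\Pi(\zeta)b_1(\zeta)=0$ for all $\zeta\in\cN$, then $b_1=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the classical Fischer inner product on polynomial forms. For this product the monomials $z^I\bar z^{I'}$ are orthogonal, with squared norms $I!\,I'!$, so that $\del/\del z_j$ and $\del/\del\bar z_j$ are adjoint to multiplication by $z_j$ and $\bar z_j$. The adjoints of $\Pi$ and $\square$ then send $b(\zeta)$ to $\Pi(\zeta)b(\zeta)$ and $\square(\zeta)b(\zeta)$.

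Suppose that $\Pi(\zeta)b(\zeta)$ vanishes on $\cN$. Then it is divisible by $\square(\zeta)$, so $b$ is orthogonal to $\Pi h$ for all harmonic polynomial forms $h$. By Lemma \ref{potential}, $b$ is orthogonal to all closed primitive polynomial $(p,q)$-forms. Taking $b=b_0$ proves (1).

In (2), the Taylor expansion shows that $(N+1)\kappa^Nb_1+\kappa^{N+1}b_0$ is closed for every $N$. It is therefore orthogonal to $b=\kappa^Nb_1$, and so
\[(N+1)\lambda^N\sqrt{N!}\,\|b_1\|\leq(N+1)\|\kappa^Nb_1\|\leq\|\kappa^{N+1}b_0\|=\lambda^{N+1}\sqrt{(N+1)!}\,\|b_0\|.\]
Letting $N\to\infty$ gives $b_1=0$.
\end{proof}

We now single out the last coordinate. Define
\[S:=d\bar z_m\wedge\iota_{\del/\del z_m}.\]
A form is \textit{split} if it equals $\gamma+dz_m\wedge d\bar z_m\wedge\gamma'$, where $\gamma$ and $\gamma'$ involve neither $dz_m$ nor $d\bar z_m$. Split forms are killed by $S$.

The diagonal torus of $U(m)$ decomposes $P^{p,q}$ into orthogonal weight spaces. The weights are vectors $\nu\in\{-1,0,1\}^m$, where $dz_j$ contributes $1$ to $\nu_j$ and $d\bar z_j$ contributes $-1$. Call $\nu$ \textit{good} if $\nu_m=0$ and $\nu_j\neq0$ for some $2\leq j\leq m-1$. Let $P_\circ^{p,q}$ be the sum of the good weight spaces. Its elements are split.

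\begin{lem}\label{generic}
Let $\zeta\in\cN$ have all its $2m$ coefficients non-zero. Then:
\begin{enumerate}
\item $S$ is injective on $E_\zeta^{p,q}$.
\item $\Pi(\zeta)P_\circ^{p,q}=\Pi(\zeta)P^{p,q}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $b\in E_\zeta^{p,q}$. The contraction $\iota$ with $\sum\zeta'_j\,\del/\del\bar z_j$ is a multiple of $[\Lambda,d\zeta'\wedge\cdot\,]$, so it kills $b$. If $Sb=0$, then $0=\iota Sb=\zeta_m'\,\iota_{\del/\del z_m}b$. Contracting $d\zeta'\wedge b=0$ with $\del/\del z_m$ now gives $\zeta'_mb=0$. This proves (1).

Since $\Pi(\zeta)^*=\Pi(\bar\zeta)$, statement (2) follows if, for every $\zeta$ as in the lemma, any $b\in E_\zeta^{p,q}$ orthogonal to $P_\circ^{p,q}$ is zero. Write $b=d\zeta'\wedge d\zeta''\wedge c$, where $c$ has type $(p-1,q-1)$ and involves neither $dz_m$ nor $d\bar z_m$. The part of $b$ with $\nu_m=0$ is
\[\zeta'_m\zeta''_m\,dz_m\wedge d\bar z_m\wedge c+\sum_{j,l<m}\zeta_j'\zeta_l''\,dz_j\wedge d\bar z_l\wedge c.\]
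It has no component of good weight, so its only possible weight is $(p-q,0,\dots,0)$. The same is then true of $c$, and comparing weights gives $dz_j\wedge d\bar z_l\wedge c=0$ for all distinct $j,l<m$.

Suppose that a monomial $dz_I\wedge d\bar z_{I'}$ occurs in $c$. The complements of $I$ and $I'$ in $\{1,\dots,m-1\}$ are non-empty, and their sizes add up to $2m-p-q\geq3$. So there are distinct $j\notin I$ and $l\notin I'$ in this set, and $dz_j\wedge d\bar z_l\wedge c\neq0$. Hence $c=0$.
\end{proof}

The spaces $E_\zeta^{p,q}$ form a holomorphic vector bundle $E^{p,q}$ on the flag manifold
\[Y:=\{([\zeta'],[\zeta''])\in\PP^{m-1}\times\PP^{m-1}\;:\;\zeta'+\zeta''\in\cN\}.\]
This bundle is homogeneous under $GL_m(\CC)$, which acts on the span of the $z_j$ by the standard representation and on the span of the $\bar z_j$ by its dual. The next lemma is an instance of the usual Borel--Weil argument.

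\begin{lem}\label{schur}
A holomorphic bundle map $E^{p',q'}\to E^{p,q}$ is a constant multiple of the identity if $(p',q')=(p,q)$, and is zero otherwise.
\end{lem}

\begin{proof}
The fibre of $E^{p,q}$ at $y_0=([z_1],[\bar z_m])$ is
\[dz_1\wedge d\bar z_m\wedge P^{p-1,q-1}(\CC^{m-2}),\]
where $\CC^{m-2}$ has coordinates $z_2,\dots,z_{m-1}$. The stabilizer of $y_0$ contains one of the two triangular Borel subgroups. So the orbit of $y_0$ under the unipotent radical $U$ of the other one is open.

The bundle maps form a finite dimensional representation of $GL_m(\CC)$. In an irreducible summand, take a non-zero weight vector fixed by $U$. Its weight $\nu$ is a monotone sequence. It does not vanish at $y_0$, so the description of the fibres gives $\nu_1=\nu_m=0$. Hence $\nu=0$ and the summand is trivial. Thus every bundle map is equivariant. The fibres at $y_0$ are irreducible and pairwise non-isomorphic representations of $GL_{m-2}(\CC)$, so Schur's lemma finishes the proof.
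\end{proof}

\section{Prescribing harmonic forms on a ball}\label{SecControl}

We first specify the forms to be prescribed. A \textit{model} is a finite set $\cW$ of forms on $\CC^m$, each of some interior bidegree, which is stable under conjugation and whose members are sums
\[\alpha=\sum_{\kappa\in K_\alpha}e^\kappa a_\kappa\]
with the following properties:
\begin{enumerate}[label=(\roman*), itemsep=1mm]
\item The $K_\alpha$ are pairwise disjoint finite sets of frequencies.
\item If $\alpha$ has type $(p,q)$, then the $a_\kappa$ with $\kappa\in K_\alpha$ are non-zero weight vectors spanning $P^{p,q}_\circ$.
\item If $a_\kappa$ has weight $\nu$, then for some $2\leq j\leq m-1$ and $\lambda>0$, either $\nu_j=1$ and $\kappa=\lambda z_j$, or $\nu_j=-1$ and $\kappa=\lambda\bar z_j$.
\end{enumerate}
By (iii) we have $d\kappa\wedge a_\kappa=0$, and Lemmas \ref{fischer} and \ref{generic} show that $P^{p,q}_\circ\neq0$. So the members of a model are closed, primitive, split and linearly independent.

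There are models with any given number of members in each interior bidegree, as long as these numbers are symmetric in $p$ and $q$. Indeed, for $p\geq q$ form the sums above from weight bases of $P_\circ^{p,q}$, using a new value of $\lambda$ for every term. Then adjoin the conjugate forms if $p>q$, and replace $\alpha$ by $\alpha+\bar\alpha$ if $p=q$.

Fix a model $\cW$, possibly empty, and let $K=\bigcup K_\alpha$. Note that $a_{\bar\kappa}=\overline{a_\kappa}$. Define operators with constant coefficients by
\[D_\kappa:=e^{-\kappa}\circ\square\circ e^\kappa,\qquad R:=\prod_{\kappa\in K}D_\kappa,\qquad R_\kappa:=\prod_{\xi\in K\setminus\{\kappa\}}D_{\xi}.\]
The symbols $D_\kappa(\zeta)=\square(\zeta+\kappa)$ are irreducible and pairwise non-proportional. The operator $R$ is real and elliptic, and for any function $\psi$,
\begin{equation}\label{param}
\square(e^\kappa R_\kappa\psi)=e^\kappa R\psi.
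\end{equation}

Let $A$ be a matrix of operators with constant coefficients. A vector of functions $f$ is \textit{compatible} with $A$ if $A'f=0$ for every row $A'$ of operators with constant coefficients such that $A'A=0$. We need two standard results.
\begin{enumerate}[label=(\alph*), itemsep=1mm]
\item (Ehrenpreis--Malgrange; \cite[Theorem 7.6.13]{Hormander}.) On a convex open set, every smooth compatible $f$ equals $Au$ for some smooth $u$.
\item (\cite[Theorem 7.6.11]{Hormander}.) Let $Q$ be a matrix of polynomials and $\varphi$ a Lipschitz plurisubharmonic function on $\CC^k$. There are constants $C$ and $N$ such that for every vector $g$ of entire functions there is another one, $g'$, with $Qg'=Qg$ and
\[\int|g'|^2e^{-\varphi}(1+|\xi|^2)^{-N}\leq C\int|Qg|^2e^{-\varphi}.\]
\end{enumerate}
Together they give solutions on a slightly smaller ball, at a polynomial cost.

\begin{lem}\label{tame}
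There are constants $C$ and $s$, depending only on $A$, with the following property. If $0<\delta<r\leq1$ and $f\in C^\infty(B_r)$ is compatible with $A$, then $Au=f$ has a distributional solution on $B_{r-\delta}$ with
\[\|u\|_{L^\infty}\leq C\delta^{-s-1}\|f\|_{C^s(B_r)}.\]
\end{lem}

\begin{proof}
Let $\Omega=\{(z,t)\in\CC^m\times\R:|z|\leq t\leq1\}$, with support function $h_\Omega$, and let $A$ act in the variable $z$. Let $\psi$ be a vector of test functions on the interior of $\Omega$. The Fourier--Laplace transform of ${}^t\!A\psi$ is bounded by $\|{}^t\!A\psi\|_{L^1}e^{h_\Omega(\mathrm{Im}\,\xi)}$. Apply (b) to the transform of $\psi$, with
\[\varphi(\xi)=2h_\Omega(\mathrm{Im}\,\xi)+(2m+2)\log(1+|\xi|^2).\]
By the mean value inequality and the Paley--Wiener--Schwartz theorem, we obtain a distribution $\psi'$ supported in $\Omega$ such that
\[{}^t\!A\psi'={}^t\!A\psi\qquad\text{and}\qquad|\langle\psi',F\rangle|\leq C\|{}^t\!A\psi\|_{L^1}\|F\|_{C^s}\]
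for all test functions $F$. Here $C$ and $s$ depend only on $A$.

Take $F(z,t)=\rho_1(t)\rho_2(z)f(z)$, where $\rho_1$ has integral $1$ and support in $(r-\delta,r-\delta/2)$, and $\rho_2\in C_c^\infty(B_r)$ equals $1$ on $B_{r-\delta/4}$. We may assume $\|F\|_{C^s}\leq C\delta^{-s-1}\|f\|_{C^s}$. By (a), $F$ is the image under $A$ of a smooth function near $\Omega$, so $\langle\psi,F\rangle=\langle\psi',F\rangle$. The Hahn--Banach theorem now gives a solution of $AU=F$ on the interior of $\Omega$ with $\|U\|_{L^\infty}\leq C\|F\|_{C^s}$. Put $u(z)=\int_{r-\delta}^{r-\delta/2}U(z,t)\,dt$.
\end{proof}

\begin{lem}\label{linear}
Let $0<\delta<r\leq1$.
\begin{enumerate}[itemsep=1mm]
\item Let $e$ be a closed primitive form on $B_r$ of interior bidegree $(p,q)$. Then there is a harmonic form $h$ on $B_{r-\delta}$, with values in $P_\circ^{p,q}$, such that $\Pi h=e$.
\item Let $h_\kappa$, for $\kappa\in K$, be harmonic functions on $B_r$ with $h_{\bar\kappa}=\overline{h_\kappa}$. Then there are functions $w_\kappa\in C_c^\infty(B_r)$ and a real function $\phi\in C_c^\infty(B_r\setminus\overline{B}_{r-\delta})$ such that
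\[\square w_\kappa=\phi\, e^\kappa\ \text{ on }B_r\qquad\text{and}\qquad w_\kappa=h_\kappa\ \text{ on }B_{r-\delta}.\]
\end{enumerate}
In both cases, for every $s$, the $C^s$ norm of the solution is at most $C_s\delta^{-C_s}$ times the $L^2$ norm of the data, where $C_s$ depends only on $s$, $m$ and $\cW$.
\end{lem}

\begin{proof}
For (1), consider the system $\Pi h=e$, $\square h=0$ for a $P_\circ^{p,q}$-valued function $h$. Suppose that $A'\Pi+A''\square=0$ on such functions. By Lemma \ref{generic}, $A'(\zeta)\Pi(\zeta)$ vanishes on the whole of $P^{p,q}$ for $\zeta$ in a dense subset of $\cN$. So the restriction of $A'\Pi$ to primitive $(p,q)$-forms is divisible by $\square$, and Lemma \ref{potential} gives $A'e=0$. Thus the data are compatible, and Lemma \ref{tame} applies.

For (2), consider the system
\[R_\kappa\psi=e^{-\kappa}h_\kappa\qquad(\kappa\in K)\]
for a single function $\psi$. If $\sum A'_\kappa R_\kappa=0$, then each $A'_\kappa$ is divisible by $D_\kappa$, and hence kills $e^{-\kappa}h_\kappa$. So Lemma \ref{tame} gives a solution on $B_{r-\delta/2}$. Its conjugate is also a solution, so we may take $\psi$ real. By \eqref{param}, $R\psi=0$. Choose a real cut-off function $\rho$ supported in $B_{r-3\delta/4}$ and equal to $1$ near $\overline{B}_{r-\delta}$. Then
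\[\phi=R(\rho\psi)\qquad\text{and}\qquad w_\kappa=e^\kappa R_\kappa(\rho\psi)\]
have the required properties.

The data $e$ and $h_\kappa$, and the solutions $h$ and $\psi$, all lie in the kernel of a fixed elliptic operator with constant coefficients. Interior estimates therefore bound their $C^s$ norms by their $L^2$ norms, at the cost of a power of $\delta$, after the ball is shrunk by a fixed fraction of $\delta$. Using this before and after Lemma \ref{tame} gives the stated bounds.
\end{proof}

Let $(X,\omega)$ be a compact K\"ahler manifold of complex dimension $m$. A \textit{flat ball} is a holomorphic chart $B_r\subset X$, with $r\leq1$, on which $\omega=\ost$. Harmonic forms are real analytic on a flat ball. A \textit{marking} is a family of primitive cohomology classes $c_\alpha$, for $\alpha\in\cW$, such that $c_\alpha$ has the bidegree of $\alpha$ and $c_{\bar\alpha}=\overline{c_\alpha}$. This notion depends only on the class of $\omega$.

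\begin{thm}\label{control}
There are constants $\varepsilon_r,C_r>0$, depending only on $r$, $m$ and $\cW$, with the following property. Let $(X,\omega)$ be a compact K\"ahler manifold with a flat ball $B_r$ and a marking such that
\[\varepsilon:=\max_\alpha\|H_\omega c_\alpha-\alpha\|_{L^2(B_r)}\leq\varepsilon_r.\]
Then there is a smooth real function $\phi$, with compact support in $B_r\setminus B_{r/2}$ and $\|\phi\|_{C^2}\leq C_r\varepsilon$, such that $\omega'=\omega+i\del\delb\phi$ is K\"ahler and
\[H_{\omega'}c_\alpha=\alpha\ \text{ on }B_{r/2}\quad\text{for all }\alpha\in\cW.\]
\end{thm}

\begin{proof}
Let $r_j=(1+2^{-j})r/2$. Starting from $\omega_0=\omega$, we construct cohomologous K\"ahler forms $\omega_j$ that equal $\ost$ on $B_{r_j}$. Given $\omega_j$, put
\[e_\alpha=\alpha-H_{\omega_j}c_\alpha\ \text{ on }B_{r_j},\qquad \eta_j=\max_\alpha\|e_\alpha\|_{L^2(B_{r_j})}.\]
By part (1) of Lemma \ref{linear} and property (ii) of a model, we can write $e_\alpha=\Pi\sum_{\kappa\in K_\alpha}h_\kappa a_\kappa$ on the ball of radius $(r_j+r_{j+1})/2$, with $h_\kappa$ harmonic. Since $\Pi$ is real, we may average and assume that $h_{\bar\kappa}=\overline{h_\kappa}$. Part (2) then gives a real function $\phi_j$, with compact support in $B_{r_j}\setminus\overline{B}_{r_{j+1}}$, and primitive forms $w_\alpha=\sum_{\kappa\in K_\alpha} w_\kappa a_\kappa$, with compact support in $B_{r_j}$, such that
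\[\square w_\alpha=\phi_j\alpha,\qquad \Pi w_\alpha=e_\alpha\ \text{ on }B_{r_{j+1}},\qquad \|\phi_j\|_{C^s}+\|w_\alpha\|_{C^s}\leq A_s^{j+1}\eta_j.\]
Here $A_s$ depends only on $s$, $r$, $m$ and $\cW$.

Put $\omega_{j+1}=\omega_j+i\del\delb\phi_j$. If $A_4^{j+1}\eta_j$ is below a fixed constant, then $\omega_{j+1}$ is K\"ahler and lies between $\ost/2$ and $2\ost$ on $B_{r_j}$. The closed form
\[\gamma_\alpha=H_{\omega_j}c_\alpha+\Pi w_\alpha\]
represents $c_\alpha$, equals $\alpha$ on $B_{r_{j+1}}$, and is $\omega_{j+1}$-primitive outside $B_{r_j}$. On $B_{r_j}$ we have
\[\omega_{j+1}^n\wedge\gamma_\alpha=\omega_{j+1}^n\wedge(\alpha+\Pi w_\alpha)-(\omega_{j+1}^n-\omega_j^n)\wedge e_\alpha.\]
By Lemma \ref{identity}, both terms have $L^2$ norm at most $C(A_4^{j+1}\eta_j)^2$. So Lemma \ref{universal} gives $\eta_{j+1}\leq A^{j+1}\eta_j^2$, for a constant $A\geq\max(A_4,1)$ independent of $j$ and $X$. By induction,
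\[A^{j+2}\eta_j\leq(A^2\varepsilon)^{2^j}.\]

If $\varepsilon_r$ is small, it follows that $A^{j+1}\eta_j\leq A\varepsilon$ for all $j$, so the construction can be continued indefinitely. It also follows that $\phi=\sum\phi_j$ converges in every $C^s$ norm. The terms have disjoint supports, so $\|\phi\|_{C^2}\leq A\varepsilon$ and $\omega'$ is K\"ahler. Finally, $H_{\omega_j}c_\alpha\to H_{\omega'}c_\alpha$ in $L^2$ by Lemma \ref{universal}, and $\eta_j\to0$.
\end{proof}

Fix $X$, a holomorphic chart about a point $0\in X$, a K\"ahler class and a marking. Call a K\"ahler form $\omega$ in this class \textit{adapted} if, near $0$, we have $\omega=\ost$ and $H_\omega c_\alpha=\alpha$ for all $\alpha$. The forms $H_\omega c_\alpha$ are then killed by $S$ near $0$. We next show that they can be made the only ones.

\begin{thm}\label{separation}
If there is an adapted K\"ahler form, then there is one, $\omega$, such that every closed primitive form on $X$ of interior bidegree that is killed by $S$ near $0$ is a linear combination of the forms $H_\omega c_\alpha$.
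\end{thm}

\begin{proof}
Let $V$ be the sum of the primitive cohomology groups of interior bidegrees. For adapted $\omega$, consider the bigraded subspace
\[Z_\omega:=\{c\in V\;:\;SH_\omega c=0\text{ near }0\}.\]
Call $\omega$ \textit{minimal} if $\dim Z_\omega$ is as small as possible among adapted forms. We show that every minimal $\omega$ has the required property.

Let $B$ be a flat ball about $0$, let $\Hh=H_\omega V$, and let $G$ be the Green operator of $\square$ on $X$. Take $c\in Z_\omega$ of bidegree $(p,q)$, and put $\beta=H_\omega c$. Call a real function $\phi\in C_c^\infty(B\setminus\{0\})$ \textit{admissible} if there are $w_\kappa\in C_c^\infty(B)$ such that
\[\square w_\kappa=\phi\,e^\kappa\ \text{ for all }\kappa,\qquad \Pi\sum_{\kappa\in K_\alpha}w_\kappa a_\kappa=0\ \text{ near $0$ for all }\alpha.\]
For such $\phi$, put $\dot\beta:=\Pi G(\phi\beta)$.

\medskip\noindent
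\textit{Step 1. For admissible $\phi$ and small $t$, there are minimal forms $\omega_t$, with a common flat ball $B'$ about $0$, and classes $c_t\in Z_{\omega_t}$, such that}
\begin{equation}\label{persist}
t^{-1}(H_{\omega_t}c_t-H_\omega c_t)\longrightarrow\dot\beta\quad\text{in $L^2$ as }t\to0.
\end{equation}

By Lemmas \ref{universal} and \ref{identity}, the harmonic representative of $c_\alpha$ for $\omega+ti\del\delb\phi$ is
\[H_\omega c_\alpha+t\,\Pi\sum_{\kappa\in K_\alpha}w_\kappa a_\kappa+O(t^2).\]
On a fixed small ball about $0$, where $\phi$ vanishes, this is $\alpha+O(t^2)$. Theorem \ref{control} therefore gives adapted forms
\[\omega_t=\omega+ti\del\delb\phi+O(t^2)\]
with a common flat ball $B'$, where the error is measured in the $C^0$ norm. The same two lemmas give
\[H_{\omega_t}c'=H_\omega c'+t\,\Pi G(\phi H_\omega c')+O(t^2)\quad\text{in $L^2$, for all }c'\in V.\]
By analyticity, $Z_{\omega_t}$ is the kernel of $c'\mapsto SH_{\omega_t}c'|_{B'}$. As $t\to0$, these maps converge to a map with kernel $Z_\omega$. Since $\dim Z_{\omega_t}\geq\dim Z_\omega$, equality holds for small $t$, and $Z_{\omega_t}$ converges to $Z_\omega$. It suffices to choose $c_t\in Z_{\omega_t}$ tending to $c$.

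\medskip\noindent
\textit{Step 2. On $B$ we have $\beta=\sum_{\kappa\in K}e^\kappa b_\kappa$, with constant $b_\kappa\in P^{p,q}$.}

Since $\Hh$ is finite dimensional, applying $S$ to \eqref{persist} shows that $S\dot\beta$ agrees near $0$ with an element of $S\Hh$. By \eqref{param}, the function $\phi=R\psi$ is admissible for every real $\psi\in C_c^\infty(B\setminus\{0\})$. Fix $y\in B\setminus\{0\}$, and let $\psi$ tend to the Dirac mass $\delta_y$, with support shrinking to $y$. Since $\square\dot\beta=\Pi(\phi\beta)$, the form $S\dot\beta$ is analytic on the fixed ball $B_{|y|/2}$, and lies in $S\Hh$ there. Passing to the limit, we find $\gamma\in\Hh$ such that the distribution
\[u=S\Pi G(\beta\,R\delta_y)-S\gamma\]
on $B$ vanishes near $0$. It satisfies $\square u=S\Pi(\beta\,R\delta_y)$. So $u$ is analytic on the connected set $B\setminus\{y\}$, and is therefore supported at $y$.

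For $\zeta\in\cN$, it follows that the coefficients of $\square u$ pair to zero with the harmonic function $e^{-\zeta}$. This says that $S\Pi(\zeta)(R^\zeta\beta)(y)=0$, where $R^\zeta$ is the operator with symbol $\xi\mapsto R(\zeta-\xi)$. By part (1) of Lemma \ref{generic} and continuity,
\begin{equation}\label{system}
\Pi(\zeta)R^\zeta\beta=0\ \text{ on $B$, for all }\zeta\in\cN.
\end{equation}

We view \eqref{system} as a system with constant coefficients for a $P^{p,q}$-valued function. Suppose that $e^\xi b$ is a solution, with $b\neq0$ constant. As $\cN$ is irreducible, part (1) of Lemma \ref{fischer} shows that one of the factors $\square(\zeta-\xi+\kappa)$ of $R(\zeta-\xi)$ vanishes for all $\zeta\in\cN$. This forces $\xi=\kappa$. So the module defined by the system is supported in $K$, and by the Nullstellensatz it is annihilated by a power of the ideal of $K$. Hence $\beta=\sum e^\kappa b_\kappa$ with polynomial $b_\kappa$. Each term is closed, primitive, and a solution of \eqref{system}.

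Suppose that some $b_\kappa$ is not constant. Replacing it by a suitable partial derivative, we obtain a closed primitive solution $e^\kappa(b_0+b_1)$, with $b_0$ constant and $b_1\neq0$ linear. For $\zeta\in\cN$ we have
\[R^\zeta\big(e^\kappa(b_0+b_1)\big)=e^\kappa R_\kappa(\zeta-\kappa)\,b_1(\zeta),\]
and $R_\kappa(\zeta-\kappa)$ does not vanish identically on $\cN$. So $\Pi(\zeta)b_1(\zeta)=0$ on $\cN$, which contradicts part (2) of Lemma \ref{fischer}.

\medskip\noindent
\textit{Step 3. For each $\alpha\in\cW$ there is $t_\alpha\in\CC$ such that $b_\kappa=t_\alpha a_\kappa$ for all $\kappa\in K_\alpha$.}

Let $\cE$ be the finite dimensional space spanned by the products of the functions $e^\kappa$ with constant forms. Step 2 applies to every minimal form, so $H_{\omega_t}c_t\in\cE$ on $B'$. By \eqref{persist}, the germ of $\dot\beta$ at $0$ lies in $\cE+\Hh$. On the other hand $\square\sum w_\kappa b_\kappa=\phi\beta$ on $X$, so that $\dot\beta=\Pi\sum w_\kappa b_\kappa$. Part (2) of Lemma \ref{linear} now shows that, for harmonic polynomials $h_\kappa$ with $h_{\bar\kappa}=\overline{h_\kappa}$,
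\begin{equation}\label{implication}
\Pi\sum_{\kappa\in K_\alpha}h_\kappa a_\kappa=0\ \text{ for all }\alpha\quad\Longrightarrow\quad\Pi\sum_{\kappa\in K}h_\kappa b_\kappa\in\cE+\Hh.
\end{equation}
The condition on the left is invariant under the antilinear involution $(h_\kappa)\mapsto(\overline{h_{\bar\kappa}})$. Its solutions are therefore spanned by fixed ones, and \eqref{implication} holds without the reality condition.

Choose $N\geq1$ so that $\cE+\Hh$ contains no non-zero form whose coefficients are homogeneous polynomials of degree at least $2N-1$. Fix $\alpha$, of bidegree $(p',q')$. By \eqref{implication}, with $h_\kappa=0$ for $\kappa\notin K_\alpha$, the rule
\[T:\ \Pi\sum_{\kappa\in K_\alpha}h_\kappa a_\kappa\longmapsto\Pi\sum_{\kappa\in K_\alpha}h_\kappa b_\kappa\]
gives a well defined linear map in each homogeneous degree at least $2N-1$. By part (1) of Lemma \ref{linear} and Taylor expansion, it is defined on all closed primitive $(p',q')$-forms of such a degree. Its values are closed and primitive. It preserves the degrees in $z$ and in $\bar z$ separately, and in degree $2N$ it commutes with first partial derivatives.

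Let $\zeta\in\cN$ with $\zeta',\zeta''\neq0$, and let $a\in E_\zeta^{p',q'}$. The form $(\zeta'\zeta'')^Na$ is closed. Its coefficients are killed by every constant complex vector field that kills $\zeta'$ and $\zeta''$, so the same holds for its image under $T$. Comparing degrees, we get
\[T\big((\zeta'\zeta'')^Na\big)=(\zeta'\zeta'')^N\,T_\zeta a\]
for a constant form $T_\zeta a$, which lies in $E_\zeta^{p,q}$ because the image is closed and primitive. Evaluating this formula at a point where $\zeta'\zeta''\neq0$ shows that $T_\zeta$ defines a holomorphic bundle map $E^{p',q'}\to E^{p,q}$ over $Y$. By Lemma \ref{schur} it is a constant $t_\alpha$, with $t_\alpha=0$ if the bidegrees differ.

Now take $h_\kappa=(\zeta'\zeta'')^{N+2}$ for one $\kappa\in K_\alpha$, and zero for the others. We obtain $\Pi(\zeta)b_\kappa=t_\alpha\Pi(\zeta)a_\kappa$ on $\cN$. So $b_\kappa=t_\alpha a_\kappa$, by Lemma \ref{fischer}.

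\medskip
Steps 2 and 3 show that $\beta-\sum t_\alpha H_\omega c_\alpha$ vanishes on $B$. By unique continuation it vanishes on $X$.
\end{proof}

\section{Holomorphic forms and a foliation}\label{SecFoliation}

We next construct manifolds that satisfy the hypothesis of Theorem \ref{control}, and on which the right number of holomorphic forms are killed by $S$.

\begin{prop}\label{variety}
Let $N_1,\dots,N_{m}$ be non-negative integers with $N_m=0$. Let finitely many models and $\varepsilon>0$ be given. Then there is a projective manifold $X$ of complex dimension $m$, with a K\"ahler form $\omega$ and a flat ball $B_1$, such that:
\begin{enumerate}[itemsep=1mm]
\item For $1\leq p\leq m$, the holomorphic $p$-forms on $X$ that are killed by $S$ on $B_1$ form a space of dimension $N_p$.
\item Each of the given models has a marking with $\|H_\omega c_\alpha-\alpha\|_{L^2(B_1)}\leq\varepsilon$ for all $\alpha$.
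\end{enumerate}
\end{prop}

\begin{proof}
Choose $s_0$ so that every form in the given models is within $\varepsilon/2$ of its Taylor polynomial of degree $s_0$, in $L^2(B_1)$.

\medskip\noindent
\textit{Step 1. The manifold.}
Let $\Sigma$ be a curve of genus $N_1$, and $f$ a meromorphic function on $\Sigma$ whose polar divisor $D$ has degree at least $2N_1+2$. For $2\leq p\leq m-1$, let $\mathcal L_p$ be a general line bundle of degree $\deg D+N_p+1-N_1$. Then $K_\Sigma\otimes\mathcal L_p(-D)$ is a general line bundle of degree $N_1-1+N_p$, so
\[\dim H^0(\Sigma,K_\Sigma\otimes\mathcal L_p(-D))=N_p.\]
The bundles $\mathcal L_p^2$ are very ample. Choose sections of them whose zeros are simple, pairwise distinct and disjoint from $D$. The fibre product of the corresponding double covers is a smooth connected curve $C_1$, Galois over $\Sigma$ with group $\Gamma=(\Z/2)^{m-2}$. Let $\chi_p$ be the character of $\Gamma$ given by the cover associated with $\mathcal L_p$, and let $\chi_1$ be trivial. The holomorphic $1$-forms on $C_1$ with character $\chi_p$, for $p\geq2$, are the sections of $K_\Sigma\otimes\mathcal L_p$. Hence
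\begin{equation}\label{count}
\dim\{\eta\text{ of character }\chi_p\;:\;\eta\text{ and }f\eta\text{ are holomorphic}\}=N_p\qquad(2\leq p\leq m-1).
\end{equation}

Let $C_2,\dots,C_m$ be copies of a connected unramified $\Gamma$-cover of a curve of genus at least $m+s_0$. By Riemann--Roch, each character of $\Gamma$ occurs at least $s_0+2$ times in the space of holomorphic $1$-forms on this cover. The diagonal action of $\Gamma$ on the product is free, and we put
\[X:=(C_1\times\dots\times C_m)/\Gamma.\]

\medskip\noindent
\textit{Step 2. The foliation.}
Choose non-zero holomorphic $1$-forms $\tau_j$ on $C_j$, for $j\geq2$, such that $\tau_2$ is invariant and $\tau_{p+1}$ has character $\chi_{p-1}\chi_p$ for $p\geq 2$. Then $\tau_2\wedge\dots\wedge\tau_{p+1}$ has character $\chi_p$. For $2\leq j\leq m-1$, choose a non-constant meromorphic function $g_j$ on $C_j$, with the character of $\tau_{j+1}$, such that $g_j\tau_j$ is holomorphic. Let $v_j$ be the meromorphic vector field on $C_j$ dual to $\tau_j$, and put
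\[v:=\sum_{j=2}^mf_jv_j,\qquad\text{where } f_2=1,\quad f_3=fg_2,\quad f_j=g_{j-1}\ \text{ for }j\geq4.\]
This meromorphic vector field is $\Gamma$-invariant. For $1\leq p\leq m-1$, let
\[u_p:=\iota_v(\tau_2\wedge\dots\wedge\tau_{p+1}).\]
This is a $(p-1)$-form with character $\chi_p$, killed by $\iota_v$. We have $u_1=1$. For $p\geq2$ we have $u_p=u_p'+fu_p''$, where $u_p'$ and $u_p''$ are linearly independent holomorphic forms on $C_2\times\dots\times C_m$.

Fix a point of $C_1$ at which $f$ is finite and non-zero. We claim that, for $2\leq k\leq m$, every holomorphic form $u$ of pure degree on $C_2\times\dots\times C_k$ with $\iota_vu=0$ is a constant multiple of one of $u_1,\dots,u_{k-1}$.

This is clear for $k=2$. For $k\geq3$, write $u=\sigma\wedge\tau_k+\sigma'$, where $\sigma$ and $\sigma'$ are holomorphic forms on $C_2\times\dots\times C_{k-1}$. Here $\sigma$ depends meromorphically on the point of $C_k$, and $\sigma'$ is independent of it. The equation $\iota_vu=0$ reads
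\[\iota_v\sigma=0,\qquad\iota_v\sigma'=\pm f_k\sigma.\]
So $\sigma$ is also independent of the point of $C_k$. If $\sigma=0$, we are done by induction. Otherwise, by induction and scaling, $\sigma=u_p$ with $p\leq k-2$. If $p=k-2$, then $\sigma'$ has top degree and is determined by $\iota_v\sigma'$, so $u=u_{k-1}$.

It remains to exclude $p<k-2$, in which case $k\geq4$. Write $\sigma'=\varrho\wedge\tau_{k-1}+\varrho'$ in the same way. Since $u_p$ is pulled back from $C_2\times\dots\times C_{k-2}$, we get
\[\iota_v\varrho=0,\qquad\iota_v\varrho'\pm f_{k-1}\varrho=\pm g_{k-1}u_p.\]
By induction, $\varrho=\lambda u_p$ for a meromorphic function $\lambda$ on $C_{k-1}$. Differentiating the second equation along $C_{k-1}$ gives $f_{k-1}\,d\lambda=\pm dg_{k-1}\neq0$. This is impossible, because $f_{k-1}$ is a non-constant function on $C_{k-2}$. The claim follows.

Now take a holomorphic $p$-form on $C_1\times\dots\times C_m$ killed by $\iota_v$, with $p\geq1$. Its K\"unneth component of degree zero on $C_1$ is killed by $\iota_v$ for every finite non-zero value of $f$. By the claim and the independence of $u'_{p+1}$ and $u''_{p+1}$, this component vanishes. By the claim again, the form is zero if $p=m$, and otherwise equals $\eta\wedge u_p$ for a meromorphic $1$-form $\eta$ on $C_1$. Such a form is invariant exactly when $\eta$ has character $\chi_p$. It is holomorphic exactly when $\eta$ is, and for $p\geq2$ also $f\eta$. By \eqref{count} and the choice of $\Sigma$, the holomorphic $p$-forms on $X$ killed by $\iota_v$ form a space of dimension $N_p$.

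\medskip\noindent
\textit{Step 3. The flat ball.}
Let $x=(x_1,\dots,x_m)$, where $x_m$ is a zero of $\tau_m$ and the other points are general. Choose $\Gamma$-invariant area forms $\vartheta_j$ on $C_j$, and coordinates $y_j$ centred at $x_j$ with $\vartheta_j=i\,dy_j\wedge d\bar y_j$ at $x_j$. The sum $\vartheta=\sum\vartheta_j$ is a K\"ahler form on $X$.

The vector field $(\tau_m/dy_m)\,v$ is holomorphic near $x$, and its value at $x$ is a non-zero multiple of $\del/\del y_m$. So there are holomorphic coordinates $y'=y+O(|y|^2)$ in which $v$ is proportional to $\del/\del y'_m$. For small $t>0$, use the chart $z=y'/t$. A holomorphic form is killed by $S$ in this chart if and only if it is killed by $\iota_v$. This gives (1).

Near $x$ the form $\vartheta$ has a potential $|y'|^2+O(|y'|^3)$. So on $B_2$ the form $t^{-2}\vartheta$ has a potential $|z|^2+O(t)$, with the error measured in any $C^s$ norm. Cutting off the error gives a K\"ahler form $\omega$ cohomologous to $t^{-2}\vartheta$, which equals $\ost$ on $B_1$, equals $t^{-2}\vartheta$ outside $B_2$, and differs from $t^{-2}\vartheta$ by $O(t)$.

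\medskip\noindent
\textit{Step 4. The markings.}
Consider a term $e^\kappa a$ of a form in one of the models. Suppose that $\kappa=\lambda z_j$; the other case follows by conjugation. Since $a$ is a weight vector of good weight,
\[a=dz_I\wedge d\bar z_{I'}\wedge\Theta,\]
where $I$ and $I'$ are disjoint subsets of $\{1,\dots,m-1\}$, and $\Theta$ is a polynomial in the forms $i\,dz_l\wedge d\bar z_l$ with $l\notin I\cup I'$. Moreover $j\in I$ and $j\geq2$.

Fix $0\leq s\leq s_0$. For each $l\neq j$ in $I\cup I'$, choose a holomorphic $1$-form $\eta_l$ on $C_l$ that is an eigenvector for $\Gamma$ and equals $dy_l$ at $x_l$. At the general point $x_j$, each eigenspace of holomorphic $1$-forms on $C_j$ contains forms with every vanishing order from $0$ to $s_0$. So we can choose $\eta_j=(y_j^s+O(y_j^{s+1}))\,dy_j$ such that
\[\gamma=\eta_I\wedge\bar\eta_{I'}\wedge\Theta(\vartheta)\]
is $\Gamma$-invariant. Here $\Theta(\vartheta)$ is obtained from $\Theta$ by replacing $i\,dz_l\wedge d\bar z_l$ with $\vartheta_l$. The form $\gamma$ is closed. It is $\vartheta$-primitive, since at each point it is a multiple of $a$ in a unitary coframe.

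As $t\to0$, the forms $t^{-s-\deg a}\gamma$ converge to $z_j^sa$ uniformly on $B_2$. By Lemma \ref{universal}, they differ from their $\omega$-harmonic representatives by $O(t)$ in $L^2$. Taking linear combinations, we obtain primitive classes $c_\alpha$ such that $H_\omega c_\alpha$ tends in $L^2(B_1)$ to the Taylor polynomial of $\alpha$ of degree $s_0$. Replacing $c_\alpha$ by $(c_\alpha+\overline{c_{\bar\alpha}})/2$ and taking $t$ small gives (2).
\end{proof}

\section{Realization of diamonds}\label{SecReal}

\subsection{A non-integrable perturbation}
Let $(X,J,\omega)$ be a compact K\"ahler manifold with a flat ball $B$. Choose disjoint non-empty open sets $U_1,\dots,U_{m-1}\subset B$ and a function $g\in C_c^\infty(B)$ with $g=\bar z_j$ on $U_j$. For small real $t$, let $J_t$ be the almost complex structure that equals $J$ outside $B$, and whose $(1,0)$-forms on $B$ are spanned by
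\[dz_1,\ \dots,\ dz_{m-1},\qquad\theta:=dz_m+tg\,d\bar z_m.\]
We have
\[\theta\wedge\bar\theta=(1-t^2|g|^2)\,dz_m\wedge d\bar z_m.\]
So $J_t$ is compatible with $\omega$, and a split form has the same type for $J_t$ as for $J$. On $U_j$ we have $d\theta=t\,d\bar z_j\wedge d\bar z_m$. Hence the component $\mub_t$ of $d$ with respect to $J_t$ satisfies
\begin{equation}\label{nijenhuis}
\mub_t\theta=\frac{t}{1-t^2|g|^2}\,d\bar z_j\wedge\bar\theta\quad\text{on }U_j,
\end{equation}
and $J_t$ is not integrable for $t\neq0$. Note that $J_t$ depends only on the chart and on $g$.

\begin{lem}\label{perturb}
Let $p\geq q$ and $p+q\leq m$. Let $Z^{p,q}$ be the space of forms in $\cP^{p,q}(J,\omega)$ that are killed by $S$ on $B$, and assume that all its elements are split on $B$. Then $\cP^{p,q}(J_t,\omega)=Z^{p,q}$ for all small $t\neq0$.
\end{lem}

\begin{proof}
Being closed and being primitive do not depend on the almost complex structure, so $Z^{p,q}\subseteq\cP^{p,q}(J_t,\omega)$. Suppose that the inclusion is strict along a sequence $t\to0$ of non-zero values. Choose $\beta_t\in\cP^{p,q}(J_t,\omega)$ of unit $L^2$ norm and orthogonal to $Z^{p,q}$, with respect to the K\"ahler metric. These forms are harmonic for metrics that converge smoothly. By elliptic estimates, a subsequence converges smoothly to a non-zero form $\beta\in\cP^{p,q}(J,\omega)$ orthogonal to $Z^{p,q}$.

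Since $\beta_t$ is closed and of pure type, $\mub_t\beta_t=0$. The derivation $\mub_t$ kills functions, $(0,1)$-forms and $dz_1,\dots,dz_{m-1}$. So by \eqref{nijenhuis}, $t^{-1}\mub_t$ converges to $d\bar z_j\wedge S$ on $U_j$. It follows that $d\bar z_j\wedge S\beta=0$ on $U_j$, and hence on $B$ by analyticity. This holds for all $j<m$, and trivially for $j=m$. But $S\beta$ has type $(p-1,q+1)$, and $q+1\leq m/2+1<m$. Therefore $S\beta=0$ on $B$. So $\beta\in Z^{p,q}$, a contradiction.
\end{proof}

\subsection{The construction problem}
We can now combine the preceding results.

\begin{thm}\label{main}
Let $m\geq 3$. An array $(\ell^{p,q})$ is the diamond of a compact connected non-integrable almost K\"ahler manifold of dimension $2m$ if and only if it is a formal diamond with $\ell^{m,0}=0$.
\end{thm}

In view of \eqref{package}, this is the case of a single diamond in the following statement.

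\begin{thm}\label{simultaneous}
Let $m\geq 3$. A finite non-empty set of formal diamonds is realized by almost K\"ahler metrics on a single compact connected non-integrable almost complex $2m$-manifold if and only if its members have the same numbers $\ell^{p,0}$, with $\ell^{m,0}=0$. The symplectic forms may be chosen to be cohomologous.
\end{thm}

\begin{proof}
The conditions are necessary by Lemma \ref{necessary}. Conversely, let $\ell_1,\dots,\ell_k$ be formal diamonds with $\ell_j^{p,0}=N_p$ for all $j$, where $N_m=0$. For each $j$, choose a model $\cW_j$ with
\[\ell_j^{p,q}-\ell_j^{p-1,q-1}\]
members in each interior bidegree $(p,q)$. These numbers are non-negative and symmetric, by \eqref{package}.

Let $\varepsilon$ be the least of the thresholds that Theorem \ref{control} provides for these models and the radius $r=1$. It does not depend on any manifold, so we may use it in Proposition \ref{variety}, to obtain $(X,J,\omega)$ with a flat ball $B_1$ and markings. For each $j$, apply Theorem \ref{control} and then Theorem \ref{separation} to $\cW_j$. This gives K\"ahler forms $\omega_1,\dots,\omega_k$ cohomologous to $\omega$, with a common flat ball $B\subset B_1$ about $0$.

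Consider the spaces $Z^{p,q}$ of Lemma \ref{perturb} for $\omega_j$. In an interior bidegree, $Z^{p,q}$ has a basis which restricts on $B$ to the members of $\cW_j$ of that bidegree. For $p\geq1$, the space $Z^{p,0}$ consists of the holomorphic $p$-forms that do not involve $dz_m$ on $B$, and it has dimension $N_p$. Finally, $Z^{0,0}=\CC$. So in all cases the elements of $Z^{p,q}$ are split on $B$, and
\[\dim Z^{p,q}=\ell_j^{p,q}-\ell_j^{p-1,q-1}.\]
Choose $t\neq0$ so small that Lemma \ref{perturb} applies to every $\omega_j$ and every bidegree with $p\geq q$ and $p+q\leq m$. Then $J_t$ is not integrable, and by \eqref{package} and \eqref{primnumbers} the diamond of $(X,J_t,\omega_j)$ is $\ell_j$.
\end{proof}

\begin{cor}
For $m\geq3$, a formal diamond is the diamond of a compact connected almost K\"ahler $2m$-manifold if and only if it has $\ell^{m,0}=0$ or is the Hodge diamond of a compact K\"ahler manifold.
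\end{cor}

\begin{rmk}
The symplectic forms in these examples are K\"ahler forms for another complex structure, which is arbitrarily close to $J_t$ and agrees with it outside a ball. The construction does not prescribe the Betti numbers, which are in general much larger than the lower bounds $\sum_{p+q=k}\ell^{p,q}$ of \cite[Theorem 4.3]{CW}.
\end{rmk}

\subsection{Dimension four}\label{SubFour}
The hypothesis $m\geq3$ cannot be dropped. On a compact almost K\"ahler $4$-manifold one has $\ell^{1,1}=b_2^-+1$, by \cite{HZ} and \cite[Theorem 5.7]{CW}. This leads quickly to the list of diamonds in this dimension, which we record to complete the classification.

\begin{prop}\label{dimfour}
A formal diamond with $m=2$ is the diamond of a compact connected non-integrable almost K\"ahler $4$-manifold if and only if $\ell^{2,0}=0$, and either $\ell^{1,0}=0$ or $\ell^{1,1}\geq2$.
\end{prop}

\begin{proof}
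If $\eta$ is a non-zero closed $(1,0)$-form, then the class of $i\eta\wedge\bar\eta$ has square zero and pairs positively with $[\omega]$. So $b_2^-\geq1$ and $\ell^{1,1}\geq2$. Together with Lemma \ref{necessary}, this proves necessity.

For the converse, let $X$ be the blow-up at $k\geq0$ points of $\CC\PP^2$, or of $\Sigma\times\CC\PP^1$ with $\Sigma$ a curve of genus $N\geq1$. Cutting off a potential as in Proposition \ref{variety}, choose a K\"ahler form with a flat ball. In the second case, arrange that $z_1$ is pulled back from $\Sigma$. The definition of $J_t$ makes sense for $m=2$, and gives a compatible non-integrable structure for small $t\neq0$.

In the first case, $(\ell^{1,0},\ell^{1,1})=(0,k+1)$. In the second case, the holomorphic $1$-forms of $\Sigma$ are still of type $(1,0)$, and $2\ell^{1,0}\leq b^1=2N$. Hence $(\ell^{1,0},\ell^{1,1})=(N,k+2)$.
\end{proof}

\begin{thebibliography}{HPT22}

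\bibitem[AKS62]{AKS}
N.~Aronszajn, A.~Krzywicki, and J.~Szarski.
\newblock A unique continuation theorem for exterior differential forms on {R}iemannian manifolds.
\newblock {\em Ark. Mat.}, 4:417--453, 1962.

\bibitem[CW20]{CW}
J.~Cirici and S.~O. Wilson.
\newblock Topological and geometric aspects of almost {K}\"ahler manifolds via harmonic theory.
\newblock {\em Selecta Math. (N.S.)}, 26(3):Paper No. 35, 2020. arXiv:1809.01414.

\bibitem[DLZ10]{DLZ}
T.~Draghici, T.-J. Li, and W.~Zhang.
\newblock Symplectic forms and cohomology decomposition of almost complex four-manifolds.
\newblock {\em Int. Math. Res. Not. IMRN}, (1):1--17, 2010.

\bibitem[Gro86]{Gromov}
M.~Gromov.
\newblock {\em Partial differential relations}.
\newblock Springer-Verlag, Berlin, 1986.

\bibitem[H\"or90]{Hormander}
L.~H\"ormander.
\newblock {\em An introduction to complex analysis in several variables}.
\newblock North-Holland, Amsterdam, third edition, 1990.

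\bibitem[HPT22]{HPT}
T.~Holt, R.~Piovani, and A.~Tomassini.
\newblock Invariants of almost complex and almost {K}\"ahler manifolds.
\newblock arXiv:2209.07286, 2022.

\bibitem[Huy01]{Huy}
D.~Huybrechts.
\newblock Infinitesimal variation of harmonic forms and {L}efschetz decomposition.
\newblock arXiv:math/0102116, 2001.

\bibitem[HZ22]{HZ}
T.~Holt and W.~Zhang.
\newblock Harmonic forms on the {K}odaira-{T}hurston manifold.
\newblock {\em Adv. Math.}, 400:Paper No. 108277, 2022.

\bibitem[KS13]{KS}
D.~Kotschick and S.~Schreieder.
\newblock The {H}odge ring of {K}\"ahler manifolds.
\newblock {\em Compos. Math.}, 149(4):637--657, 2013.

\bibitem[Mos66]{Moser}
J.~Moser.
\newblock A rapidly convergent iteration method and non-linear partial differential equations. {I}, {II}.
\newblock {\em Ann. Scuola Norm. Sup. Pisa (3)}, 20:265--315 and 499--535, 1966.

\bibitem[PS19]{PS}
M.~Paulsen and S.~Schreieder.
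\newblock The construction problem for {H}odge numbers modulo an integer.
\newblock {\em Algebra Number Theory}, 13(10):2427--2434, 2019.

\bibitem[Sch15]{Schreieder}
S.~Schreieder.
\newblock On the construction problem for {H}odge numbers.
\newblock {\em Geom. Topol.}, 19(1):295--342, 2015.

\bibitem[Sim04]{Simpson}
C.~Simpson.
\newblock The construction problem in {K}\"ahler geometry.
\newblock In {\em Different faces of geometry}, pages 365--402. Kluwer/Plenum, New York, 2004.

\bibitem[Wei58]{Weil}
A.~Weil.
\newblock {\em Introduction \`a l'\'etude des vari\'et\'es k\"ahl\'eriennes}.
\newblock Hermann, Paris, 1958.

\end{thebibliography}

\end{document}
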